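\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumptionR}{Assumption R}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\law}{\operatorname{law}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal transportation with infinitely many singular marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Pass solved the quadratic optimal transportation problem for a continuous curve of marginals on a bounded subset of $\R^n$, assuming bounded densities for a set of times of positive measure. We prove that existence and his formula for the optimizer hold for every measurable family of marginals on a separable Hilbert space for which the problem is finite. Along a continuous curve, uniqueness and the Monge property follow if a single marginal vanishes on d.c.\ hypersurfaces. This condition on that marginal is necessary for the Monge property in every dimension. In the plane it is necessary even for uniqueness.
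\end{abstract}

\section{Introduction}
This paper asks how much regularity is needed to solve an optimal transportation problem with a continuum of marginals.

For two marginals and the cost $|x_1-x_2|^2$, the corresponding question has a complete answer. Brenier \cite{bren} showed that the optimal coupling is unique and induced by a map when the first marginal has a density. Gigli \cite{gigli} showed that this conclusion holds for every second marginal exactly when the first vanishes on all d.c.\ hypersurfaces, that is, graphs of differences of convex functions. We call such measures \textit{regular}. For finitely many marginals and the cost $\sum_{i,j}|x_i-x_j|^2$, Gangbo and \'Swi\c{e}ch \cite{GS} obtained a unique Monge solution when the marginals vanish on $(n-1)$-rectifiable sets.

Pass \cite{pass} introduced the limiting problem. Given probability measures $\mu_t$, $t\in[0,1]$, one minimizes
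\begin{equation*}\tag{$MK_\infty$}
E\int_0^1\!\!\int_0^1|X_s-X_t|^2\,ds\,dt
\end{equation*}
among measurable processes with $\law(X_t)=\mu_t$ for all $t$. He assumed that $\mu_t$ is a weakly continuous curve on a bounded domain of $\R^n$, with bounded density for a set of times of positive measure. He proved that the optimizer is then unique and equals $Du_t(Y)$, where the $u_t$ are convex and the law of $Y$ is the Wasserstein barycenter of the curve.

His proof builds on the link with barycenters found by Agueh and Carlier \cite{ac}, and it needs the barycenter to be absolutely continuous. Kim and Pass \cite{kp} extended the absolute continuity result to compact manifolds, and Ma \cite{ma} removed the bound on the densities. With Ma's theorem, Pass's argument applies whenever $\mu_t$ is absolutely continuous for a set of times of positive measure. This is the strongest earlier form of the theorem that we know. Related results on barycenters include existence over proper spaces \cite{ll}, duality in a compact setting \cite{bk}, and existence and uniqueness over non-smooth and infinite dimensional spaces under entropy bounds \cite{hlz}.

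Our main result is Theorem \ref{main}. It concerns any measurable family of probability measures on a separable Hilbert space for which the infimum in $(MK_\infty)$ is finite. It provides one family of convex functions $u_t$ such that the optimal processes, which always exist, are exactly the processes $Du_t(Y)$ with $Y$ distributed according to a barycenter. No density, continuity or moment assumption is made. The optimizer is unique as soon as the essential range of $t\mapsto\mu_t$ contains a regular measure. For a continuous curve, one regular marginal $\mu_{t_0}$ therefore suffices, even if all the others are finitely supported. The optimizer can then be written as a function of $X_{t_0}$ (Theorem \ref{monge}).

We also prove converses. Every non-regular $\mu$ with finite second moment lies on a continuous curve for which the Monge property fails (Theorem \ref{nomonge}). In the plane, it also lies on a curve for which uniqueness fails (Theorem \ref{plane}). In dimension three and higher we prove this last statement only for measures that charge a hyperplane, and we leave the remaining cases open.

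These results cannot be obtained by applying Brenier's theorem at the barycenter. Juillet \cite{jui} showed that regularity can be lost along Wasserstein geodesics, and Zemel \cite{zem} found non-degenerate Gaussian measures on a Hilbert space with a degenerate barycenter. In subsection \ref{example} we give a curve through the uniform measure on a square whose barycenter lies on a segment. We work instead with the set of optimal sample paths. A duality argument produces convex functions whose average touches $|y|^2/2$ from below at the mean of every such path, and this forces almost all of them to be differentiable there.

Section 2 fixes notation. Section 3 treats existence, uniqueness and regularity of barycenters; in particular, it extends the Euclidean case of Ma's theorem to Hausdorff measures of every dimension. Section 4 contains the main theorems, and section 5 the converses.

\section{Notation and assumptions}
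Let $H\neq\{0\}$ be a separable real Hilbert space with orthonormal basis $(e_k)$. We give the set $P(H)$ of Borel probability measures the weak topology, and write $P_2(H)$ for those with finite second moment. The quadratic Wasserstein distance $W_2$ is allowed to be infinite. We set $d_{TV}(\nu,\nu')=\sup_A|\nu(A)-\nu'(A)|$.

A jointly measurable process is \textit{admissible} if $\law(X_t)=\mu_t$ for all $t$. \textbf{Throughout, we assume only that $t\mapsto\mu_t\in P(H)$ is Borel and that the infimum in $(MK_\infty)$ is finite.}

For $\xi\in L:=L^2([0,1];H)$, put $\bar\xi=\int_0^1\xi_t\,dt$ and
\[
V(\xi)=\|\xi\|_L^2-|\bar\xi|^2=\frac12\int_0^1\!\!\int_0^1|\xi_s-\xi_t|^2\,ds\,dt .
\]
Thus $(MK_\infty)$ asks us to minimize $EV(X)$. For $y\in H$,
\begin{equation}\label{var}
\int_0^1|\xi_t-y|^2dt=V(\xi)+|\bar\xi-y|^2 .
\end{equation}
Using limits of dyadic averages, we choose representatives so that $(t,\xi)\mapsto\xi_t$ is Borel. A probability measure $Q$ on $L$ then has time marginals $Q_t$. An admissible process of finite cost is an $L$-valued random variable, and its law $Q$, which we call its \textit{path law}, has $Q_t=\mu_t$ for almost all $t$. Conversely, any such $Q$ is the path law of an admissible process. Indeed, there is a Borel map $G$ with $\law G(t,U)=\mu_t$ for $U$ uniform on $[0,1]$, and we may use $G(t,U)$ at the exceptional times. Uniqueness of the optimizer will mean uniqueness of its path law.

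We call a measure on $H\times H$ \textit{monotone} if its support is cyclically monotone. We use the following standard facts \cite[Chapters 4 and 5]{V}. The function $W_2$ is weakly lower semicontinuous. Optimal couplings exist and can be chosen measurably in a parameter. An optimal coupling of finite cost is monotone. A sequence of couplings with convergent marginals has a convergent subsequence, and limits of monotone couplings are monotone.

A \textit{d.c.\ hypersurface} is a set $\{z+(f(z)-g(z))e:z\in e^\perp\}$, where $|e|=1$ and $f,g$ are convex Lipschitz functions on $e^\perp$. Let $\kappa(\mu)$ be the supremum of $\mu(N)$ over countable unions $N$ of d.c.\ hypersurfaces. The measure $\mu$ is \textit{regular} if $\kappa(\mu)=0$. Examples are non-degenerate Gaussian measures, and measures on $\R^n$ that vanish on Lipschitz hypersurfaces. By a theorem of Zaj\'\i\v{c}ek \cite{zaj}, a continuous convex function on $H$ is G\^ateaux differentiable outside a countable union of d.c.\ hypersurfaces.

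The \textit{essential range} $\mathcal R$ is the set of $\mu\in P(H)$ such that $\{t:\mu_t\in O\}$ has positive measure for every neighbourhood $O$ of $\mu$. The next condition is used only where stated.

\begin{assumptionR}
The set $\mathcal R$ contains a regular measure.
\end{assumptionR}

It holds if $\mu_t$ is regular for a set of times of positive measure. It also holds if $t\mapsto\mu_t$ is continuous at one time $t_0$ and $\mu_{t_0}$ is regular.

\section{Barycenters}
A \textit{barycenter} is a minimizer over $P(H)$ of
\[
\B(\nu)=\int_0^1W_2^2(\mu_t,\nu)\,dt .
\]

\subsection{Existence of barycenters}
We first check that the link between the two problems, due to \cite{ac} and \cite{pass}, needs no regularity.

\begin{lemma}\label{glue}
We have $\inf EV(X)=\inf\B$. If $X$ is optimal, then $\law(\bar X)$ is a barycenter and $(X_t,\bar X)$ is an optimal coupling of finite cost for almost all $t$. Every barycenter is the law of $\bar X$ for some optimal $X$.
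\end{lemma}
\begin{proof}
For an admissible $X$ of finite cost,
\begin{equation}\label{lower}
EV(X)=\int_0^1E|X_t-\bar X|^2dt\geq\B(\law\bar X).
\end{equation}
Now let $\B(\nu)<\infty$, and choose optimal couplings $\gamma_t(dx,dy)$ of $\mu_t$ and $\nu$ measurably in $t$. Disintegrate $dt\,\gamma_t$ with respect to $(t,y)$, and represent the resulting kernel as the law of $G(t,y,U)$, with $G$ Borel and $U$ uniform. Take $Y$ with law $\nu$, independent of $U$. After a change on a null set of times, $X_t=G(t,Y,U)$ is admissible, and \eqref{var} gives
\[
EV(X)+E|\bar X-Y|^2=\B(\nu).
\]
This identity and \eqref{lower} imply all three assertions.
\end{proof}

\begin{proposition}\label{exist}
A barycenter exists, and so does an optimal process.
\end{proposition}
\begin{proof}
Let $X^k$ be a minimizing sequence with $EV(X^k)\le C$, and let $\nu^k=\law(\bar X^k)$. Take uniform random times $\tau_1,\dots,\tau_N$, independent of each other and of $X^k$. Each $X^k_{\tau_i}$ has law $\bar\mu=\int_0^1\mu_t\,dt$, and
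\[
E\Big|\bar X^k-\frac1N\sum_{i=1}^NX^k_{\tau_i}\Big|^2=\frac{EV(X^k)}{N}\le\frac CN .
\]
Given $\eta>0$, choose $N\ge C/\eta^3$ and a compact convex set $K$ with $\bar\mu(K)\geq1-\eta/N$. For every $k$, the point $\bar X^k$ is then within $\eta$ of $K$ with probability at least $1-2\eta$. Since $H$ is complete, the sequence $\nu^k$ is tight. By \eqref{lower}, lower semicontinuity and Fatou's lemma, each of its limit points minimizes $\B$. Lemma \ref{glue} then supplies an optimal process.
\end{proof}

\subsection{Uniqueness of the barycenter}
The following consequence of Zaj\'\i\v{c}ek's theorem is standard.

\begin{lemma}\label{graph}
Let $\gamma$ be monotone. Outside a countable union of d.c.\ hypersurfaces, each $x$ admits at most one $y$ with $(x,y)\in\spt\gamma$.
\end{lemma}
\begin{proof}
For each integer $R$ such that $\spt\gamma\cap\{|y|\le R\}$ is nonempty, apply Rockafellar's construction \cite{rock} to this set. It gives a convex function whose subdifferential contains the set. This function is a supremum of $R$-Lipschitz affine functions and is finite at one point, so it is Lipschitz on $H$. A point $x$ with two partners is a point of non-differentiability of one of these countably many functions.
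\end{proof}

Pass obtained uniqueness from the strict convexity of $W_2^2(\mu_t,\cdot)$ for a set of times of positive measure. We observe that the equality case of convexity passes to limits in $t$.

\begin{proposition}\label{unique}
Any two barycenters satisfy $d_{TV}(\nu^0,\nu^1)\le\inf_{\mu\in\mathcal R}\kappa(\mu)$. In particular, the barycenter is unique under Assumption R.
\end{proposition}
\begin{proof}
Let $\gamma^j_t$ be an optimal coupling of $\mu_t$ and $\nu^j$. The measure $\frac12(\gamma_t^0+\gamma_t^1)$ couples $\mu_t$ to $\frac12(\nu^0+\nu^1)$, and its cost integrates in $t$ to $\min\B$. For almost all $t$ it is therefore optimal with finite cost, and hence monotone.

Given $\mu\in\mathcal R$, choose such times $t_k$ with $\mu_{t_k}\to\mu$. Along a subsequence, $\gamma_{t_k}^j$ converges to a coupling $\gamma^j$ of $\mu$ and $\nu^j$, and $\frac12(\gamma^0+\gamma^1)$ is monotone. By Lemma \ref{graph}, the conditional laws of $y$ given $x$ under $\gamma^0$ and $\gamma^1$ agree outside a set of $\mu$-measure at most $\kappa(\mu)$. Integrating in $x$ gives the bound.
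\end{proof}

\subsection{Regularity of barycenters}
Let $\Gamma\subseteq L$ be the closure of the union of the supports of all optimal path laws. The next lemma is the form that cyclical monotonicity takes in our problem. It will also be the starting point of section 4.

\begin{lemma}\label{finite}
Let $\xi^1,\dots,\xi^N\in\Gamma$ and $\lambda_t=\frac1N\sum_i\delta_{\xi^i_t}$. For every $\nu\in P_2(H)$,
\[
\frac1N\sum_{i=1}^NV(\xi^i)\le\int_0^1W_2^2(\lambda_t,\nu)\,dt .
\]
\end{lemma}
\begin{proof}
Fix $\eta>0$. Optimal path laws form a convex set, so one of them, $P$, charges each of the balls of radius $\eta$ centred at the $\xi^i$. Let $Q$ be the average of the normalized restrictions of $P$ to these balls. Then $cQ\le P$ for some $c>0$. We claim that
\[
\int V\,dQ\le\int_0^1W_2^2(Q_t,\nu)\,dt .
\]
Otherwise Lemma \ref{glue}, applied to the family $Q_t$, gives a path law $Q'$ with the same marginals as $Q$ and smaller cost. Then $P+c(Q'-Q)$ would be better than $P$. Since $\int_0^1W_2^2(Q_t,\lambda_t)dt\le\eta^2$ and $V$ is continuous, the lemma follows on letting $\eta\to0$.
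\end{proof}

\begin{lemma}\label{lip}
If $\xi,\zeta\in\Gamma$ and $|e|=1$, then $\int_0^1|\ip{\xi_t-\zeta_t}{e}|\,dt\le|\bar\xi-\bar\zeta|$.
\end{lemma}
\begin{proof}
Exchange the values of $\xi$ and $\zeta$ at the times when $\ip{\xi_t-\zeta_t}{e}<0$, and call the new paths $\xi',\zeta'$. Lemma \ref{finite}, with $\nu=\frac12(\delta_{\bar\xi'}+\delta_{\bar\zeta'})$, gives $V(\xi)+V(\zeta)\le V(\xi')+V(\zeta')$. The exchange preserves $\|\xi\|_L^2+\|\zeta\|_L^2$ and $\bar\xi+\bar\zeta$. By the parallelogram law, $|\bar\xi'-\bar\zeta'|\le|\bar\xi-\bar\zeta|$. The integral in the statement equals $\ip{\bar\xi'-\bar\zeta'}{e}$.
\end{proof}

We write $\mathcal H^s$ for Hausdorff measure. For $s=n$, the first assertion below is the Euclidean case of Ma's theorem \cite{ma}.

\begin{theorem}\label{haus}
Let $H=\R^n$ and $0\le s\le n$. If $\mu_t$ vanishes on all $\mathcal H^s$-null sets for a set of times of positive measure, then so does every barycenter. The same holds with sets of finite $\mathcal H^s$ measure in place of null sets.
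\end{theorem}
\begin{proof}
Put $\Theta(\lambda,x)=\limsup_{r\to0}r^{-s}\lambda(B(x,r))$, with closed balls. By the density theorem \cite[Theorem 6.9]{mat}, a finite measure $\lambda$ vanishes on $\mathcal H^s$-null sets if and only if $\Theta(\lambda,\cdot)<\infty$ $\lambda$-almost everywhere. It vanishes on sets of finite $\mathcal H^s$ measure if and only if $\Theta(\lambda,\cdot)=0$ $\lambda$-almost everywhere.

Let $\nu$ be a barycenter, and let $P$ be an optimal path law under which the mean has law $\nu$. Fix $\xi\in\spt P$, and radii $r_k\to0$ that realize $\Theta(\nu,\bar\xi)$. Let $P_k$ be $P$ conditioned on $\{\zeta:|\bar\zeta-\bar\xi|\le r_k\}$, and set
\[
g_k(t)=\frac1{r_k}\int|\zeta_t-\xi_t|\,dP_k(\zeta).
\]
Lemma \ref{lip} gives $\int_0^1g_k\,dt\le n$. By Fatou's lemma, for almost every $t$ there is $M\in(0,\infty)$ with $g_k(t)\le M$ for infinitely many $k$. For those $k$, Markov's inequality yields
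\[
\mu_t(B(\xi_t,2Mr_k))\ge\tfrac12\nu(B(\bar\xi,r_k)).
\]
Hence $\Theta(\mu_t,\xi_t)\ge\frac12(2M)^{-s}\Theta(\nu,\bar\xi)$. By Fubini's theorem, for almost all $t$,
\[
\mu_t\{\Theta(\mu_t,\cdot)=\infty\}\ge\nu\{\Theta(\nu,\cdot)=\infty\},\qquad
\mu_t\{\Theta(\mu_t,\cdot)>0\}\ge\nu\{\Theta(\nu,\cdot)>0\}.
\]
Both assertions follow.
\end{proof}

\section{Infinitely many marginals}
\subsection{Construction of the optimal processes}
Let $u:H\to(-\infty,\infty]$ be convex. If $u(y)<\infty$ and the partial derivatives $\partial_{e_k}u(y)$ exist and are square summable, we set $Du(y)=\sum_k\partial_{e_k}u(y)e_k$. Otherwise we set $Du(y)=0$. In $\R^n$, the first case occurs exactly when $u$ is differentiable at $y$.

The next proposition is a dual attainment result. For finitely many marginals in $\R^n$, compare \cite{ac}.

\begin{proposition}\label{pot}
There are lower semicontinuous convex functions $u_t:H\to(-\infty,\infty]$, jointly Borel in $(t,y)$, such that
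\begin{equation}\label{touch}
\int_0^1u_t(y)\,dt\le\frac{|y|^2}2\qquad\text{for all }y\in H.
\end{equation}
For each $\xi\in\Gamma$, equality holds at $y=\bar\xi$, and for almost all $t$ we have $\partial u_t(\bar\xi)=\{\xi_t\}$ and $Du_t(\bar\xi)=\xi_t$.
\end{proposition}
\begin{proof}
Let $(\xi^i)_{i\ge1}$ be a dense sequence in $\Gamma$, and put $y_i=\bar\xi^i$.

\textit{Step 1: finitely many paths.} Fix $N$ and a finite set $Z\subset H$ containing $y_1,\dots,y_N$. For $c\in L^2([0,1];\R^N)$, put $u^c_t(z)=\max_{i\le N}(\ip{\xi^i_t}{z}-c^i_t)$. We claim that some $c$ satisfies
\begin{equation}\label{fin}
\int_0^1c_t^i\,dt=\frac{|y_i|^2}2\quad(i\le N),\qquad \int_0^1u_t^c(z)\,dt\le\frac{|z|^2}2\quad(z\in Z).
\end{equation}
For a probability measure $\nu$ on $Z$, define
\[
\Phi(c,\nu)=\int_0^1\Big[\frac1N\sum_ic^i_t+\int_Z\Big(u^c_t(z)-\frac{|z|^2}2\Big)d\nu(z)\Big]dt .
\]
By linear programming duality, the minimum of the bracket over $c_t\in\R^N$ is $\frac1{2N}\sum_i|\xi_t^i|^2-\frac12W_2^2(\lambda_t,\nu)$, with $\lambda_t$ as in Lemma \ref{finite}. A minimizer remains one if we replace $c_t^i$ by $\max_{z\in Z}(\ip{\xi^i_t}{z}-u_t^c(z))$ and then subtract the first component from all components. We may therefore require
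\[
|c^i_t|\le|\xi_t^i-\xi_t^1|\max_{z\in Z}|z| .
\]
These bounds define a weakly compact convex set $\mathcal C\subset L^2([0,1];\R^N)$, independent of $\nu$. Choosing the minimizer measurably in $t$ and using Lemma \ref{finite}, we get
\[
\min_{c\in\mathcal C}\Phi(c,\nu)\le\frac1{2N}\sum_i\big(\|\xi^i\|_L^2-V(\xi^i)\big)=\frac1{2N}\sum_i|y_i|^2 .
\]
The function $\Phi$ is affine in $\nu$, and it is convex and weakly lower semicontinuous in $c$. By the minimax theorem \cite{sion}, a single $c$ satisfies
\[
\frac1N\sum_i\int_0^1c_t^i\,dt+\max_{z\in Z}\Big(\int_0^1u_t^c(z)\,dt-\frac{|z|^2}2\Big)\le\frac1{2N}\sum_i|y_i|^2 .
\]
Adding the same constant to all the $c^i$ does not change the left side, so we may assume that the maximum is zero. Taking $z=y_i$ then gives $\int_0^1c^i_t\,dt\ge|y_i|^2/2$, and the last display forces equality for each $i$. This proves \eqref{fin}.

\textit{Step 2: passage to the limit.} By \eqref{fin}, the index $i$ attains the maximum defining $u^c_t(y_i)$ for almost all $t$. Hence
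\[
\ip{\xi^i_t-\xi^1_t}{y_1}\le c^i_t-c^1_t\le\ip{\xi^i_t-\xi^1_t}{y_i}.
\]
Subtracting one function of mean zero from all the $c^i$ preserves \eqref{fin}, so we may take $c^1$ to be constant. Each $c^i$ is then bounded in $L^2$, independently of $N$ and $Z$.

Let $N\to\infty$, let $Z$ increase to a countable dense set, and take weak limits $c^i$ along a diagonal subsequence. The constraints \eqref{fin} are closed and convex, so they hold for the limit, for every $N$ and every $z$ in the dense set. By continuity they hold for every $z\in H$. Take Borel representatives and set
\[
u_t(y)=\sup_{i\geq1}\big(\ip{\xi^i_t}{y}-c^i_t\big).
\]
Monotone convergence gives \eqref{touch}.

\textit{Step 3: differentiability.} Fix $\xi\in\Gamma$ and put $y=\bar\xi$. The functions $\Delta_i(t)=u_t(y)-\ip{\xi_t^i}{y}+c_t^i$ are nonnegative. They satisfy $\int_0^1\Delta_i\,dt\le|y-y_i|^2/2$ and
\[
u_t(z)\ge u_t(y)+\ip{\xi^i_t}{z-y}-\Delta_i(t)\qquad(z\in H)
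\]
for almost all $t$. Choose indices along which $\xi^i\to\xi$ in $L$, and along which $\xi^i_t\to\xi_t$ and $\Delta_i(t)\to0$ almost everywhere. We find that $\xi_t\in\partial u_t(y)$ for almost all $t$, and that $\int_0^1u_t(y)dt=|y|^2/2$.

For $h\in H$ and $r>0$, inequality \eqref{touch} now gives
\[
\int_0^1\Big[\frac{u_t(y+rh)-u_t(y)}r-\ip{\xi_t}{h}\Big]dt\le\frac{r|h|^2}2 .
\]
The integrand is nonnegative and decreases as $r\downarrow0$, so it tends to zero for almost all $t$. Applying this to the countably many vectors $h=\pm e_k$ shows that $\partial_{e_k}u_t(y)=\ip{\xi_t}{e_k}$ for all $k$ and almost all $t$. This determines both $Du_t(y)$ and the subdifferential.
\end{proof}

\begin{definition}
For a barycenter $\nu$, let $X^\nu$ be the process $X^\nu_t(y)=Du_t(y)$ on the probability space $(H,\nu)$.
\end{definition}

The map $(t,y)\mapsto Du_t(y)$ is Borel, and it does not depend on $\nu$.

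\subsection{Optimality, uniqueness and Monge solutions}

\begin{theorem}\label{main}
Let $t\mapsto\mu_t\in P(H)$ be Borel, and suppose that the infimum in $(MK_\infty)$ is finite.
\begin{enumerate}
\item Barycenters exist. For each barycenter $\nu$, the map $Du_t$ transports $\nu$ optimally to $\mu_t$ for almost all $t$, and $\int_0^1Du_t(y)\,dt=y$ for $\nu$-almost all $y$. The path law of $X^\nu$ is optimal.
\item An admissible process $X$ is optimal if and only if there is a random variable $Y$, whose law is a barycenter, such that for almost all $t$ we have $X_t=Du_t(Y)$ almost surely. In that case $Y=\bar X$.
\item Any two optimal path laws satisfy $d_{TV}(P^0,P^1)\le\inf_{\mu\in\mathcal R}\kappa(\mu)$. Under Assumption R, the optimizer is unique.
\end{enumerate}
\end{theorem}
\begin{proof}
The path of an optimal process $X$ lies in $\Gamma$ almost surely. By Proposition \ref{pot} and Fubini's theorem, for almost all $t$ we have $X_t=Du_t(\bar X)$ almost surely. By Lemma \ref{glue}, $\law(\bar X)$ is a barycenter. This proves the ``only if'' part of 2.

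Barycenters exist by Proposition \ref{exist}. Given a barycenter $\nu$, Lemma \ref{glue} provides an optimal $X$ with $\law(\bar X)=\nu$. By the previous paragraph, the pair $(X,\bar X)$ has the same law on $L\times H$ as $(X^\nu(y),y)$ has under $\nu$. This gives 1. Every process of the form described in 2 has the same path law as some $X^\nu$, so the rest of 2 follows.

Finally, the optimal path laws are the images of the barycenters under the single measurable map $y\mapsto(Du_t(y))_t$. Thus 3 follows from Proposition \ref{unique}.
\end{proof}

The cost does not see the value of a process at one time $t_0$. A Monge statement therefore needs a condition that ties $X_{t_0}$ to the rest of the path. We call an optimal process \textit{anchored at $t_0$} if $\law(X_{t_0},\bar X)$ is monotone. By Lemma \ref{glue}, every optimal process is anchored at almost every time. Since monotonicity passes to limits, it is also anchored at each time at which it is continuous in probability.

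\begin{theorem}\label{monge}
(Monge solutions) Let $\mu_{t_0}$ be regular.
\begin{enumerate}
\item If $X$ is optimal and anchored at $t_0$, there is a Borel map $S$ such that, for almost all $t$, $X_t=Du_t(S(X_{t_0}))$ almost surely.
\item Suppose that $t\mapsto\mu_t$ is weakly continuous at $t_0$. Then the optimizer is unique. It is realized on $(H,\mu_{t_0})$ by a process $F_t$, anchored at $t_0$, such that $F_{t_0}$ is the identity and $(F_t)_\#\mu_{t_0}=\mu_t$ for every $t$.
\end{enumerate}
\end{theorem}
\begin{proof}
In 1, Lemma \ref{graph} gives $\bar X=S(X_{t_0})$, and Theorem \ref{main} applies.

In 2, Assumption R holds, so the optimizer and the barycenter $\nu$ are unique. Taking a limit of monotone couplings of $\mu_t$ and $\nu$ as $t\to t_0$, we obtain a monotone coupling of $\mu_{t_0}$ and $\nu$. By Lemma \ref{graph}, it is induced by a map $S$. Put $F_t=Du_t\circ S$ outside a Borel null set of times that contains $t_0$ and all $t$ with $(Du_t)_\#\nu\ne\mu_t$. Let $F_{t_0}$ be the identity. Since $\mu_{t_0}$ has no atoms, $(H,\mu_{t_0})$ carries a uniform variable $U$. At the remaining times we put $F_t=G(t,U)$, with $G$ as in section 2.
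\end{proof}

In the setting of \cite{pass}, a continuous curve on a bounded subset of $\R^n$, we can also say when the exceptional times disappear. Suppose that $\mu_t$ vanishes on sets of finite $\mathcal H^{n-1}$ measure for a set of times of positive measure. By Theorem \ref{haus}, the barycenter is regular. It therefore has a unique optimal coupling with \textit{every} $\mu_t$, and this coupling is induced by a map. By the stability of optimal maps \cite[Corollary 5.23]{V}, these maps form an optimal process that is continuous in probability.

\section{Sharpness}
\subsection{A singular barycenter}\label{example}
The following example shows that, under the hypotheses of Theorem \ref{monge}, the barycenter need not be regular and exceptional times cannot be avoided.

Let $w$ be the odd, $4$-periodic triangular wave with slopes $\pm1$ and range $[-1,1]$. For $t\neq\frac12$, set
\[
g_t(a)=\tfrac12\operatorname{sgn}(t-\tfrac12)\,w\big(|t-\tfrac12|^{-1/4}a\big),\qquad \mu_t=\law(U,g_t(U)),
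\]
with $U$ uniform on $[0,1]$. Let $\mu_{1/2}$ be uniform on $[0,1]\times[-\frac12,\frac12]$. This is a continuous curve. We have $\int_0^1g_t(a)dt=0$ for each $a$, and $\int_0^1\operatorname{Lip}(g_t)^2dt=2^{-1/2}<1$.

An admissible process has the form $X_t=(A_t,g_t(A_t))$ for $t\ne\frac12$. By the Cauchy--Schwarz inequality,
\[
|\bar X|^2=\bar A^2+\Big(\int_0^1\big(g_t(A_t)-g_t(\bar A)\big)dt\Big)^2\le\bar A^2+\int_0^1(A_t-\bar A)^2dt=\int_0^1A_t^2\,dt .
\]
The right side has expectation $1/3$, and equality holds when $A_t=U$ for all $t$. This choice is therefore optimal, and the unique barycenter is uniform on $[0,1]\times\{0\}$. No optimal process is continuous in probability at $\frac12$, because a limit in probability of the variables $(U,g_t(U))$ is concentrated on a graph.

\subsection{Failure of the Monge property}
The next result is the analogue of Gigli's converse to Brenier's theorem, and it uses the same splitting of mass \cite{gigli}.

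\begin{theorem}\label{nomonge}
Let $\mu\in P_2(H)$ be non-regular. There is a $W_2$-continuous curve with $\mu_s=\mu$ for $s\le\frac12$ and with the following property. For every optimal process and almost all pairs $s\le\frac12<t$, the variable $X_t$ is not a function of $X_s$.
\end{theorem}
\begin{proof}
Suppose that $\mu$ charges the hypersurface defined by $e,f,g$. The function $v(z+re)=\max(f(z),g(z)+r)$ is convex and Lipschitz. Let $f',g'$ be Borel selections of $\partial f,\partial g$, and let $Z=z+re$ have law $\mu$. Put $\zeta=f'(z)$ or $\zeta=g'(z)+e$, according to which term of the maximum is larger. On the hypersurface the two terms are equal, and there we toss a fair coin. Then $\zeta\in\partial v(Z)$, and $\zeta$ is not a function of $Z$.

Let $\theta_t=(t-\frac12)_+$, $X^0_t=Z+\theta_t\zeta$ and $\mu_t=\law(X^0_t)$. If $s<t$ and $\theta_t>0$, then $X^0_s=Dw(X^0_t)$, where
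\[
w=\Big(1-\frac{\theta_s}{\theta_t}\Big)\Big(\frac{|\cdot|^2}2+\theta_tv\Big)^*+\frac{\theta_s}{\theta_t}\,\frac{|\cdot|^2}2
\]
and the star denotes the Legendre transform. The function $w$ is convex with Lipschitz gradient. Young's inequality and its equality case show that $\law(X^0_s,X^0_t)$ is the only optimal coupling of $\mu_s$ and $\mu_t$. This is also true when $\theta_t=0$. Hence $X^0$ is optimal, and every optimal $X$ satisfies $\law(X_s,X_t)=\law(X_s^0,X_t^0)$ for almost all $(s,t)$.
\end{proof}

\subsection{Failure of uniqueness}
It suffices to find examples with finitely many marginals.

\begin{lemma}\label{embed}
Let $\mu^0,\dots,\mu^k\in P_2(H)$ and $w_0,\dots,w_k>0$. There is a $W_2$-continuous curve, equal to $\mu^0$ on an interval, with the following property. If $(Z^0,\dots,Z^k)$ maximizes $E|\sum_iw_iZ^i|^2$ subject to $\law(Z^i)=\mu^i$, then $\law(\sum_iw_iZ^i)$ is a barycenter of the curve.
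\end{lemma}
\begin{proof}
Divide $[0,1]$ into intervals $I_0,\dots,I_k$. Choose a continuous $\theta\geq0$ that vanishes exactly at their endpoints, satisfies $\int_{I_i}\theta=w_i$, and equals $1$ on a subinterval of $I_0$. For $t\in I_i$, let $\mu_t$ be the image of $\mu^i$ under $x\mapsto\theta(t)x$.

Let $X$ be admissible, and take independent random times $\tau_i$ with densities $\theta/w_i$ on $I_i$. The variables $X_{\tau_i}/\theta(\tau_i)$ have laws $\mu^i$. The conditional expectation of their weighted sum, given $X$, is $\bar X$. By Jensen's inequality, $E|\bar X|^2$ is at most the maximum in the statement. The process defined by $X_t=\theta(t)Z^i$ on $I_i$ attains this value, so it is optimal.
\end{proof}

\begin{proposition}\label{hyper}
Let $\dim H\ge2$, and let $\mu\in P_2(H)$ give mass $k>0$ to a hyperplane. Some $W_2$-continuous curve through $\mu$ has two barycenters with $d_{TV}(\nu^0,\nu^1)=k$.
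\end{proposition}
\begin{proof}
Choose coordinates in which the hyperplane is $\{x_1=\alpha\}$, and let $Z$ have law $\mu$. Let $\beta$ be a median of $Z_2$ given $Z_1=\alpha$. Put $\varepsilon_2=\operatorname{sgn}(Z_2-\beta)$, breaking ties at random so that $\varepsilon_2$ is a fair sign given $Z_1=\alpha$. Off the hyperplane, put $\varepsilon_1=\operatorname{sgn}(Z_1-\alpha)$. On it, consider the two choices $\varepsilon_1=\varepsilon_2$ and $\varepsilon_1=-\varepsilon_2$.

The two triples $(Z,\varepsilon_1e_1,\varepsilon_2e_2)$ have the same marginals. Both maximize each cross term in $E|Z+\varepsilon_1e_1+\varepsilon_2e_2|^2$. The two sums agree when $Z_1\ne\alpha$. Given $Z_1=\alpha$ their laws are mutually singular, because the sum determines both signs. Now apply Lemma \ref{embed}.
\end{proof}

If $\mu=k\delta_0+(1-k)\mu'$ with $\mu'$ regular, then $\kappa(\mu)=k$. The total variation bound in Theorem \ref{main} is therefore attained for every value $k\in(0,1]$ of its right side.

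A curved hypersurface is harder to handle, because its normals vary and the simple exchange above is not available. In the plane we replace it by a moving configuration of twelve points.

\begin{theorem}\label{plane}
Let $\mu\in P_2(\R^2)$. The optimizer in $(MK_\infty)$ is unique for every $W_2$-continuous curve through $\mu$ if and only if $\mu$ is regular.
\end{theorem}
\begin{proof}
Sufficiency is part of Theorem \ref{main}. Let $\mu$ be non-regular. By Proposition \ref{hyper}, we may assume that it has no atoms. We will apply Lemma \ref{embed} with four marginals and weights $(\epsilon,1,1,1)$. We choose a small absolute constant $\delta$, then a small $\epsilon\le\delta$, and then a small $T$. The constants in $O(\delta)$ are absolute.

\textit{Step 1: a reference configuration.} Indices run over $1,\dots,6$, modulo $6$. Put $e=(1,0)$, $e_\pm=(\frac12,\pm\frac{\sqrt3}2)$ and
\[
\tau=(0,10,1,4,30,3),\qquad\sigma_i=\tau_i+\tau_{i+1},\qquad r_i=\sqrt3(\tau_i-\tau_{i+1}).
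\]
Thus $\sigma=(10,11,5,34,33,3)$, and $\sum_ir_i=r_3+r_6=0$. By inspection, $\tau_j+\tau_k=\sigma_i$ only when $\{j,k\}=\{i,i+1\}$. Expanding the square gives
\begin{equation}\label{ref}
\tfrac34(\sigma_i^2+\tau_j^2+\tau_k^2)-\tfrac12|\sigma_ie+\tau_je_++\tau_ke_-|^2=\tfrac14(\tau_j+\tau_k-\sigma_i)^2 .
\end{equation}
The twelve points $\sigma_ie+\tau_je_++\tau_ke_-$ for which this vanishes are $(\frac32\sigma_i,\pm\frac12r_i)$. They are distinct.

\textit{Step 2: six arcs charged by $\mu$.} The restriction of $\mu$ to some d.c.\ curve is nonzero and has no atoms. Its support is uncountable, so it contains a point at which the tangent direction is continuous. By a rigid motion, we make this point the origin and this tangent horizontal. A small arc around the origin is then the graph of a function $h$ whose derivative has bounded variation and satisfies $|h'|\le\delta$.

Fill in the jumps of the graph of $h'$, and parametrize it by arclength as $(p,m)$, with $p$ nondecreasing and $p(0)=m(0)=0$. The curve $a=(p,h(p))$ is Lipschitz, and $a'=p'\,(1,m)$ almost everywhere. We may assume $|a|\le1$. Lifting $\mu$ to the parameter interval gives a measure $\lambda$ without atoms, with $a_\#\lambda\le\mu$ and $0\in\spt\lambda$.

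Choose compact intervals $J_1,\dots,J_6$ of positive $\lambda$-measure such that the sets $p(J_i)$ are disjoint and are ordered like the numbers $\sigma_i$. Thus $J_6$ and $J_3$ come first. If $m$ is not constant on $\spt\lambda$, we impose one more condition. We fix $\alpha<\beta$ in $\spt\lambda$ with $m(\alpha)\ne m(\beta)$. We then take $J_3,J_6$ so close to $\alpha$, and the other intervals so close to $\beta$, that
\[
\tilde m=\frac{m-m(\beta)}{m(\alpha)-m(\beta)}
\]
is within $\delta$ of $1$ on $J_3\cup J_6$ and within $\delta$ of $0$ on the other $J_i$.

Take nonzero measures $\lambda_i\le\lambda|_{J_i}$ of equal mass, and couple them by their quantile functions. On the support of this coupling, the $i$th coordinate is a nondecreasing $1$-Lipschitz function $\phi_i(s)$ of the sum $s$ of the coordinates. Let $\rho$ be the distribution of that sum. Extend the $\phi_i$ to be constant on the unbounded gaps of $\spt\rho$. Divide each bounded gap into six equal parts, and let $\phi_i$ vary affinely on the $i$th part and stay constant on the others. The extended functions are Lipschitz. Write $a_i,p_i,m_i,\tilde m_i$ for the compositions of $a,p,m,\tilde m$ with $\phi_i$. Then
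\begin{equation}\label{arcs}
\sum_i(a_i)_\#\rho\le\mu,\qquad a_i'=p_i'\,(1,m_i),\qquad p_i'\geq0 .
\end{equation}

We claim that there are Lipschitz curves $E_i(s)$ with
\begin{equation}\label{normals}
\sum_iE_i=0,\qquad\ip{a_i'}{E_i}=0\ \text{ a.e.},\qquad E_i=(0,r_i)+O(\delta).
\end{equation}
Suppose first that $m$ is not constant on $\spt\lambda$. Let $\hat r(s)\in\R^6$ be the orthogonal projection of $r$ onto the orthogonal complement of $(1,\dots,1)$ and $(\tilde m_i(s))_i$. It is Lipschitz in $s$. Since $\sum r_i=r_3+r_6=0$, we have $\hat r=r+O(\delta)$. We take $E_i=\hat r_i\,(-m_i,1)$.

Otherwise $m=0$ on $\spt\lambda$. The $\phi_i$ move one at a time in the gaps, so $m_{i-1}p_i'=0$ almost everywhere. We take $E_i=(r_{i-1}m_{i-1}-r_im_i,\,r_i)$. This proves the claim.

After an increasing affine change of the parameter $s$, we may assume that $0\in\spt\rho$ and that the $a_i$ and $E_i$ are $\delta$-Lipschitz.

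\textit{Step 3: the other marginals.} Define $d_1(s)=s(2e_++e_-)$ and $d_{i+1}=d_i-E_i$. By \eqref{normals}, this is consistent modulo $6$, and
\[
d_i(0)=\tau_i(e_+-e_-)+O(\delta),\qquad d_i'=2e_++e_-+O(\delta).
\]
For curves $b_i$ still to be chosen, set $c_i=b_i-d_i$, $z_i=\sigma_ie$ and
\[
y_i^+=\epsilon a_i+z_i+b_i+c_{i+1},\qquad y_i^-=\epsilon a_i+z_i+b_{i+1}+c_i .
\]
Then $y_i^+-y_i^-=E_i$. We first choose $b_i(0)=\tau_ie_++O(\delta)$ so that
\begin{equation}\label{tie}
\sum_i\big(|y_i^+(0)|^2-|y_i^-(0)|^2\big)=0 .
\end{equation}
This is possible because the sum is $O(\delta)$ when $b_i(0)=\tau_ie_+$, and it is an affine function of $b_1(0)$ whose gradient $2(E_1+E_6)(0)$ has length greater than $1$.

Next we solve the differential equations
\begin{equation}\label{ode}
\ip{b_i'}{y_i^+-y_{i-1}^-}=0,\qquad\ip{b_i'-d_i'}{y_i^--y_{i-1}^+}=0 .
\end{equation}
Near the initial data, the second vectors in these products are, up to $O(\delta)$,
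\[
(\tau_{i+1}-\tau_{i-1})(e+e_-)\qquad\text{and}\qquad(\tau_{i+1}-\tau_{i-1})(e+e_+).
\]
These are nonzero and orthogonal to $e_+$ and $e_-$ respectively. So \eqref{ode} expresses $(b_i')_i$ as a bounded function that is measurable in $s$ and Lipschitz in $(b_i)_i$. By Carath\'eodory's existence theorem, there is a Lipschitz solution on some interval $[-T,T]$. For small $T$ it satisfies
\begin{equation}\label{speed}
b_i'=2e_++O(\delta),\qquad c_i'=-e_-+O(\delta).
\end{equation}

\textit{Step 4: potentials.} By \eqref{normals} and \eqref{ode}, we can define functions $A_i,B_i,C_i$, up to additive constants, by
\begin{gather*}
A_i'=\ip{a_i'}{y_i^+}=\ip{a_i'}{y_i^-},\qquad
B_i'=\ip{b_i'}{y_i^+}=\ip{b_i'}{y_{i-1}^-},\\
C_i'=\ip{c_i'}{y_i^-}=\ip{c_i'}{y_{i-1}^+}.
\end{gather*}
For constants $K_i$ and $q,s,s'\in[-T,T]$, put
\[
\Psi_{lijk}(q,s,s')=\epsilon A_l(q)+K_i+B_j(s)+C_k(s')-\tfrac12|\epsilon a_l(q)+z_i+b_j(s)+c_k(s')|^2 .
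\]
Call the index $lijk$ \textit{active} if $l=i$ and $\{j,k\}=\{i,i+1\}$. For an active index, $\Psi_{lijk}(s,s,s)$ has derivative zero. We now choose the constants.

Let $\ell_i(y)=\ip{a_i(0)}{y}-A_i(0)$, with $A_1(0)=0$. Whenever $\sigma_i,\sigma_l$ are consecutive in increasing order, we require that $\ell_i=\ell_l$ at the point $(\frac34(\sigma_i+\sigma_l),0)$. The points $a_i(0)$ are in the same order, their chords have slope at most $\delta$ in absolute value, and $y_i^\pm(0)=(\frac32\sigma_i,\pm\frac12r_i)+O(\delta)$. Comparing consecutive functions $\ell_i$, we obtain
\begin{equation}\label{margin}
(\ell_i-\ell_l)(y_i^\pm(0))\ge\tfrac12\min_{j\neq k}|p_j(0)-p_k(0)|>0\qquad(l\ne i).
\end{equation}
This lower bound does not depend on $\epsilon$.

Put $C_i(0)=\frac34\tau_i^2$ and $B_1(0)=0$. Determine the other $B_i(0)$ from
\[
(B_i-C_i)(0)-(B_{i+1}-C_{i+1})(0)=\tfrac12\big(|y_i^+(0)|^2-|y_i^-(0)|^2\big).
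\]
These equations are consistent by \eqref{tie}. They say that the two active functions with a given $i$ agree at $(0,0,0)$, and we choose $K_i$ so that both vanish there. Every active function then vanishes on the diagonal. By \eqref{ref}, we have $B_i(0)=\frac34\tau_i^2+O(\delta)$ and $K_i=\frac34\sigma_i^2+O(\delta)$.

\textit{Step 5: every $\Psi_{lijk}$ is nonnegative.} If $\{j,k\}\ne\{i,i+1\}$, then \eqref{ref} gives $\Psi_{lijk}(0,0,0)\geq\frac14-O(\delta)$. If $\{j,k\}=\{i,i+1\}$ and $l\neq i$, then
\[
\Psi_{lijk}(0,0,0)=\epsilon(\ell_i-\ell_l)(y_i^\pm(0))-\tfrac12\epsilon^2|a_l(0)-a_i(0)|^2 ,
\]
which is positive for small $\epsilon$, by \eqref{margin}. For small $T$, all inactive functions are therefore positive on $[-T,T]^3$.

Now let $\Psi=\Psi_{iijk}$ be active. By \eqref{speed}, and since $\ip{2e_+}{-e_-}=1$,
\[
\partial_s\Psi(s',s,s')=\ip{b_j'(s)}{\epsilon(a_i(s)-a_i(s'))+c_k(s)-c_k(s')}=(1+O(\delta))(s-s').
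\]
Hence $\Psi(s',s,s')\geq\frac14(s-s')^2$. By \eqref{arcs} and \eqref{speed},
\begin{align*}
\partial_q\Psi(q,s,s')&=\epsilon\ip{a_i'(q)}{b_j(q)-b_j(s)+c_k(q)-c_k(s')}\\
&=\epsilon p_i'(q)\Big[\big(\tfrac12+O(\delta)\big)(q-s')+\big(1+O(\delta)\big)(s'-s)\Big].
\end{align*}
When $|q-s'|\ge3|s-s'|$, this is zero or has the sign of $q-s'$. Otherwise its absolute value is at most $3\epsilon|s-s'|$. Integrating from $q=s'$ gives
\[
\Psi(q,s,s')\ge\big(\tfrac14-9\epsilon\big)(s-s')^2\ge0 .
\]

\textit{Step 6: two optimal couplings.} For small $T$, the curves $b_j$ are injective with disjoint images, and so are the curves $c_k$. We may thus regard $K,B,C$ as continuous functions of the points $z,b,c$ on three compact sets. For $x\in\R^2$, let
\[
\hat A(x)=\max_{z,b,c}\Big[\tfrac12|\epsilon x+z+b+c|^2-K(z)-B(b)-C(c)\Big].
\]
This function is continuous and has quadratic growth. By Steps 4 and 5, at $x=a_i(s)$ both $(z_i,b_i(s),c_{i+1}(s))$ and $(z_i,b_{i+1}(s),c_i(s))$ are maximizers.

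Restrict $\rho$ to $[-T,T]$, where it is still nonzero. By \eqref{arcs}, the measure $\mu-\sum_i(a_i)_\#\rho$ is nonnegative. Lift it to a measure $\pi^0$ on $(\R^2)^4$ by a Borel choice of maximizer for each $x$, and set
\[
\pi^+=\pi^0+\sum_i(a_i,z_i,b_i,c_{i+1})_\#\rho,\qquad
\pi^-=\pi^0+\sum_i(a_i,z_i,b_{i+1},c_i)_\#\rho .
\]
These probability measures have the same four marginals, the first of which is $\mu$. Both are concentrated on the set where equality holds in
\[
\tfrac12|\epsilon x+z+b+c|^2\le\hat A(x)+K(z)+B(b)+C(c).
\]
Both therefore maximize the integral of the left side among couplings of their marginals. The corresponding laws of $\epsilon x+z+b+c$ differ by
\[
\sum_i(y_i^+)_\#\rho-\sum_i(y_i^-)_\#\rho .
\]
This is nonzero, because the twelve curves $y_i^\pm$ stay near twelve distinct points. Lemma \ref{embed} now gives a curve through $\mu$ with two different barycenters, and hence with two different optimal path laws.
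\end{proof}

\end{document}
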